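\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{conjecture}{Conjecture}

\newcommand{\hv}{\mathsf{hv}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Ex}{\mathbb{E}}

\title{Induced-Minor-Free Graphs Admit a Star-Based Separator\\ of Size $O(h\sqrt{\nu}+h^2\log^2 h)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ have $h$ vertices, and let $G$ be an $H$-induced-minor-free graph whose largest induced matching has $\nu$ edges. We show that $G$ has a balanced separator made of $O(h\sqrt{\nu}+h^2\log^2h)$ stars. Filtser, Karol, Le, and Lehner~\cite{FKLL26} recently proved the bound $O(h\sqrt{n\log n})$ for $n$-vertex graphs. Our bound replaces $n$ by $\nu$, which is at most the independence number, and it is optimal in both $h$ and $\nu$ as soon as $\nu\ge h^2\log^4h$. The proof starts from a Gy\'arf\'as path, whose neighborhood separates every graph, and repeatedly halves its length.
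\end{abstract}

\paragraph{AI Disclosure.} This paper and its proofs were produced by an AI system. They have not been refereed or formally verified.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{balanced separator} of an $n$-vertex graph is a vertex set whose deletion leaves components with at most $2n/3$ vertices each. Lipton and Tarjan~\cite{LT79} found balanced separators of size $O(\sqrt n)$ in planar graphs. Alon, Seymour, and Thomas~\cite{AST90} obtained size $O(h^{3/2}\sqrt n)$ in $K_h$-minor-free graphs and conjectured that $O(h\sqrt n)$ is the truth. Among the steps toward this conjecture were the bounds $O(h\sqrt{n\log n})$~\cite{PRS94}, $O(h\sqrt n+f(h))$ for a fast-growing $f$~\cite{KR10}, and $O(h\sqrt{n\log h})$~\cite{Le26}. It was settled this year in two independent papers.

\begin{theorem}[Conroy--Le--Spalding-Jamieson~\cite{CLS26}, Lin~\cite{Lin26}]\label{thm:AST}
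Every $K_h$-minor-free graph with $n$ vertices has a balanced separator of size $O(h\sqrt n)$.
\end{theorem}

\paragraph{Induced minors.} A graph $G$ is \emph{$H$-induced-minor-free} if deleting vertices and contracting edges of $G$ never produces $H$. Such graphs may contain huge cliques, so they need not have small separators. One asks instead for a separator covered by few stars. A \emph{balanced star-based separator of size $k$} is a family of $k$ star subgraphs whose vertices form a balanced separator~\cite{BJL26}. One exists exactly when the closed neighborhood $N[X]$ is a balanced separator for some set $X$ of at most $k$ vertices. The following conjecture is recorded in~\cite{FKLL26}, where it is attributed to~\cite{BLPP26,BJL26}.

\begin{conjecture}\label{conj:sqrt}
For each fixed $H$, the $H$-induced-minor-free graphs with $n$ vertices have balanced star-based separators of size $O(\sqrt n)$.
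\end{conjecture}

An $H$-induced-minor-free graph with $e$ edges has an ordinary balanced separator of size $O(h\log h\sqrt e)$, where $h=|V(H)|$~\cite{KL24,DRSW26}. Results of this kind yield star-based separators of size about $n^{2/3}$~\cite{BLPP26,FKLL26}. The closest earlier work is the following theorem.

\begin{theorem}[Filtser--Karol--Le--Lehner~\cite{FKLL26}]\label{thm:FKLL}
If $H$ has $h$ vertices, then every $H$-induced-minor-free graph with $n$ vertices has a balanced star-based separator of size $O(h\sqrt{n\log n})$.
\end{theorem}

\subsection{Our results}

An \emph{induced matching} is a set of disjoint edges no two of which are joined by an edge. Let $\nu(G)$ be the largest size of an induced matching in $G$. It is at most the independence number $\alpha(G)$, and it can be arbitrarily smaller than both $\alpha(G)$ and $n$. Logarithms are to base $2$, and the constants in our $O(\cdot)$ bounds are absolute.

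\begin{theorem}\label{thm:main}
Let $H$ have $h\ge2$ vertices, and let $G$ be an $H$-induced-minor-free graph with nonnegative vertex weights. There is a set $X\subseteq V(G)$ with
\[
 |X|=O\bigl(h\sqrt{\nu(G)}+h^2\log^2h\bigr)
\]
such that each component of $G-N[X]$ has at most half of the total weight.
\end{theorem}

Theorem~\ref{thm:main} contains Conjecture~\ref{conj:sqrt}, and goes beyond it in two directions.

\begin{itemize}
\item \textbf{The dependence on $h$ is optimal.} For $n\ge h^2\log^4h$ we get $O(h\sqrt n)$ stars, and $\Omega(h\sqrt n)$ stars can be necessary (Proposition~\ref{prop:tight}).
\item \textbf{The bound does not depend on $n$.} For fixed $H$ we get $O(\sqrt{\nu(G)})$ stars, hence $O(\sqrt{\alpha(G)})$ stars. The same is not true with the domination number in place of $\alpha(G)$, since a number of stars linear in it can be necessary (Proposition~\ref{prop:dom}).
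\end{itemize}

The parameter $\nu$ also puts minors and induced minors under one statement. Subdivide each edge of an $n$-vertex $K_h$-minor-free graph once, where $h\ge4$. The new graph is $K_h$-induced-minor-free and has $\nu\le n$. Put weight only on the original vertices, and replace each subdivision vertex in $X$ by its two neighbors. This recovers Theorem~\ref{thm:AST}, up to the additive term.

In Section~\ref{sec:applications} we derive bounds on lazy cop numbers, spanning tree covers, and low-treewidth embeddings.

\paragraph{What is not proved.} The ideal bound is $O(h\sqrt{\nu}+1)$ for all $h$ and $\nu$. It is trivial for $\nu\le h^2$, and we prove it for $\nu\ge h^2\log^4h$. We neither prove nor disprove it between these values. In terms of $n$, Theorem~\ref{thm:FKLL} can still be the better bound in part of this window. Also, our proof is existential, whereas the separator of~\cite{FKLL26} can be computed in polynomial time.

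\section{Proof Overview}\label{sec:overview}

The proof of Theorem~\ref{thm:FKLL} builds a partial induced minor model out of breadth-first search trees, and the depth of these trees is the source of the logarithm. The proofs of Theorem~\ref{thm:AST} use shorter trees, which exist once every branch set has many vertices near it. A branch set that does not is enlarged until it does. Enlarging is harmful for induced minors, because the enlarged set may become adjacent to all the vertices through which another branch set was to be reached. We therefore never enlarge a branch set.

\paragraph{Compression.} By an argument of Gy\'arf\'as~\cite{Gya87}, every graph has an induced path whose closed neighborhood is a balanced separator. This path has $O(\nu)$ vertices, and we regard it as a union of $m=\Theta(h^2)$ walks. The main step replaces $m$ walks of length $2\sigma$ by $m$ walks of length $\sigma$ that separate at least as well, at the price of $O(\nu/\sigma+h^2\log h)$ extra stars. We repeat this until $\sigma\approx\sqrt\nu/h$. At that point the walks have $O(h\sqrt\nu)$ vertices in total, and the terms $\nu/\sigma$ form a geometric series with sum $O(h\sqrt\nu)$.

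To compress, we split the walks into far-apart \emph{units} and try to use them to build an induced minor model of the $1$-subdivision of $K_{h,h}$. Short trees join units into \emph{rows}, and further short trees, the \emph{columns}, visit every row. Whenever a tree cannot be found, a few stars cut off some part of the graph, and the units that only served that part are thrown away. The model cannot be completed, so most units are eventually thrown away. The remaining units and the short trees are the new walks.

\paragraph{Ingredients.} Three lemmas support the compression step.
\begin{itemize}
\item Lemma~\ref{lm:connect} finds either a short tree or a cheap cut. It is a version, for stars and induced matchings, of the short hitting walks of~\cite{CLS26,Lin26}.
\item Lemma~\ref{lm:thin} removes all balls of radius $O(\sigma)$ that contain more than a $1/h$ fraction of $\nu$. It uses the routers and connectors of~\cite{FKLL26}, with a different measure of progress. Large balls are also treated as a separate case in~\cite{DRSW26}.
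\item Lemma~\ref{lm:split} produces the units, using the exponential shifts of Miller, Peng, and Xu~\cite{MPX13}. It is the only source of the additive term.
\end{itemize}

\section{Star-Based Separators and Induced Matchings}\label{sec:main}

Fix a graph $H$ with $h\ge2$ vertices and an $H$-induced-minor-free graph $G=(V,E)$. Write $\nu=\nu(G)$, and write $\nu(S)=\nu(G[S])$ for $S\subseteq V$. We first prove a separator theorem in which balance is measured by $\nu$ itself.

\begin{theorem}\label{thm:nu}
There is a set $X\subseteq V$ such that every component of $G-N[X]$ has induced matching number at most $\nu/2$, where $|X|\le2\nu$ if $\nu\le h^2$, and
\[
|X|=O\bigl(h\sqrt\nu+h^2\log h\cdot\log(2\nu/h^2)\bigr)\qquad\text{if }\nu>h^2.
\]
\end{theorem}

If $\nu\le h^2$, take the vertices of a maximum induced matching, which leaves an edgeless graph. So assume $\nu>h^2$.

\paragraph{Preliminaries.} Let $\dot F$ be the $1$-subdivision of a graph $F$. Then $H$ is an induced minor of $\dot K_h$. Also $\dot K_h$ is an induced minor of $\dot K_{h,h}$: for each $i$ contract the subdivided edge $(i,i)$, and for $i>j$ delete the vertex subdividing $(i,j)$. So $G$ contains neither $\dot K_h$ nor $\dot K_{h,h}$ as an induced minor.

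Closed neighborhoods $N[\cdot]$ are taken in $G$. For $S\subseteq U\subseteq V$, let $B_U(S,t)$ be the set of vertices at distance at most $t$ from $S$ in $G[U]$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. The function $\nu(\cdot)$ is additive on anticomplete sets.

A set $S$ is \emph{heavy} if $G[S]$ is connected and $\nu(S)>\nu/2$. Two heavy sets are never anticomplete, so $G[U]$ has at most one heavy component. Let $\hv(U)$ be its vertex set, or $\varnothing$ if there is none. It contains every heavy subset of $U$. We write
\[
 U\ominus S:=\hv(U\setminus N[S]).
\]
This set is increasing in $U$ and decreasing in $S$, and $U\ominus(S\cup S')=(U\ominus S)\ominus S'$. Our goal is a small $X$ with $V\ominus X=\varnothing$.

For an integer $\sigma\ge1$, a \emph{$\sigma$-walk} is a walk with at most $\sigma$ vertices, counted with repetition. Let $w_\sigma(S)$ be the least number of $\sigma$-walks whose vertex sets have union exactly $S$. Clearly $w_\sigma$ is subadditive, $|S|\le\sigma w_\sigma(S)$, and $w_\sigma(S)\le2w_{2\sigma}(S)$. Walking around a spanning tree shows that
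\begin{equation}\label{eq:walks}
 w_\sigma(S)\le1+2|S|/\sigma\qquad\text{if $G[S]$ is connected.}
\end{equation}

\subsection{Cutting and connecting}

In this subsection $C$ is a heavy set and $M$ is a maximum induced matching of $G[C]$. Choose one end of each edge of $M$ as its \emph{representative}, and let $D$ be the set of representatives. Thus $|D|=\nu(C)\le\nu$. A function $f\colon C\to\mathbb Z$ is \emph{Lipschitz} if it changes by at most $1$ along each edge.

\begin{lemma}\label{lm:level}
Let $f$ be Lipschitz and let $a\in\mathbb Z$. Let $Y$ consist of both ends of each edge of $M$ whose representative $v$ has $a\le f(v)\le a+5$. The vertex set $Q$ of any component of $G[C\setminus N[Y]]$ satisfies one of the following:
\begin{enumerate}[label=(\alph*),nosep]
\item $f\le a+2$ on $Q$, and $\nu(Q)\le|D\cap\{f<a\}|$;
\item $f\ge a+3$ on $Q$, and $\nu(Q)\le|D\cap\{f>a+5\}|$.
\end{enumerate}
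\end{lemma}

\begin{proof}
Let $xy$ be an edge with $f(x)=a+2$ and $f(y)=a+3$. As $M$ is maximum, some $e\in M$ is not anticomplete to $\{x,y\}$. The representative of $e$ is within distance $2$ of $x$ or $y$, so $e\subseteq Y$. Hence $x$ or $y$ lies in $N[Y]$. It follows that $f\le a+2$ on $Q$ or $f\ge a+3$ on $Q$.

In the first case, $Q$ is anticomplete to each edge of $M$ whose representative has $f\ge a$. Indeed, such an edge either lies in $Y$ or has $f\ge a+5$ at both ends. So $\nu(Q)+|D\cap\{f\ge a\}|\le|D|$. The second case is symmetric.
\end{proof}

\begin{corollary}\label{cor:cut}
Let $S\subseteq C$, let $t\ge1$ be an integer, and put $s=|D\cap B_C(S,6t-1)|$. Then $s\le\nu(B_C(S,6t))$. If $s\le\nu/2$, or if $B_C(S,6t)$ has no heavy subset, then there is $Y\subseteq C$ with $|Y|\le2s/t$ such that $C\ominus Y$ is disjoint from $N[S]$.
\end{corollary}

\begin{proof}
The edges of $M$ counted by $s$ lie in $B_C(S,6t)$, which gives the first assertion. We may assume $S\ne\varnothing$. Let $f$ be the distance from $S$ in $G[C]$. For some $a\in\{0,6,\dots,6t-6\}$, the set $Y$ of Lemma~\ref{lm:level} has at most $2s/t$ vertices. A component of type~(a) lies in $B_C(S,6t)$ and has induced matching number at most $s$, so it is not heavy. A component of type~(b) is disjoint from $N[S]$.
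\end{proof}

The next lemma adapts the hitting theorems of~\cite{CLS26,Lin26}. As in those papers, we pass from expansion to a variance bound (see also~\cite{BHT00}) and then average over random subsets of the targets. We use Bessel's inequality in place of their transport argument.

\begin{lemma}\label{lm:connect}
Let $A_1,\dots,A_q\subseteq C$, and let $b\ge q\ge1$ and $r\ge1$ be integers. One of the following exists:
\begin{enumerate}[label=(\roman*),nosep]
\item a connected set $T\subseteq C$ that meets every $A_i$, with $|T|\le100br$;
\item a nonempty set $Y\subseteq C$ with $\nu(C\ominus Y)\le\nu(C)-r|Y|$;
\item an index $i$ and a set $Y\subseteq C$ with $|Y|\le\nu/(br)$ and $(C\ominus Y)\cap A_i=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (ii) and (iii) fail. Let $\mu$ be the uniform distribution on $D$, and put $D_i=D\cap B_C(A_i,6r-1)$. If $\mu(D_i)\le1/(2b)$, then Corollary~\ref{cor:cut} with $t=r$ gives~(iii). So $\mu(D_i)>1/(2b)$ for all $i$.

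\emph{Variance.} Let $f$ be Lipschitz, let $\lambda\in\mathbb Z$ be a median of $f$ under $\mu$, and put $n_a=|D\cap\{f\ge a\}|$. For $a>\lambda$, the set $Y$ of Lemma~\ref{lm:level} has $2(n_a-n_{a+6})$ vertices, and no component of type~(b) is heavy. So $\nu(C\ominus Y)\le\nu(C)-n_a$. If $Y$ is empty, this forces $n_a=0$. Otherwise $r|Y|>n_a$, since (ii) fails. In both cases $n_{a+6}\le\xi n_a$, where $\xi=1-1/(2r)$. The same applies to $-f$, so $\mu(|f-\lambda|>6j)\le\xi^j$ for all $j\ge0$. Therefore
\begin{equation}\label{eq:var}
 \operatorname{Var}_\mu f\le\Ex_\mu(f-\lambda)^2\le36\sum_{j\ge0}(2j+1)\xi^j=\frac{36(1+\xi)}{(1-\xi)^2}\le288r^2.
\end{equation}

\emph{The tree.} For $J\subseteq[q]$ and $x\in C$, let $\Phi_J(x)$ be the least number of edges of a tree in $G[C]$ that contains $x$ and meets $D_i$ for all $i\in J$. Each $\Phi_J$ is Lipschitz. Put $g(J)=\Ex_\mu\Phi_J$, so $g(\varnothing)=0$.

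Fix $\theta\in(0,1)$, and let $J$ contain each index independently with probability $\theta$. The random variables $\chi_i=(\mathbf 1_{i\in J}-\theta)/\sqrt{\theta(1-\theta)}$ are orthonormal. Put $c_i=\Ex_J[g(J)\chi_i]$. If $x\in D_i$, then $\Phi_J(x)$ does not depend on whether $i\in J$, so $c_i=\Ex_J[(g(J)-\Phi_J(x))\chi_i]$. Bessel's inequality gives, for each $x$,
\[
 \sum_{i:\,x\in D_i}c_i^2\le\Ex_J\bigl(g(J)-\Phi_J(x)\bigr)^2 .
\]
Averaging over $x\sim\mu$ and using~\eqref{eq:var}, we get $\sum_i\mu(D_i)c_i^2\le288r^2$. Hence $\sum_ic_i^2\le576br^2$, and $\sum_ic_i\le24br$ by Cauchy--Schwarz. Differentiating $\Ex_Jg(J)=\sum_J\theta^{|J|}(1-\theta)^{q-|J|}g(J)$ gives $\frac{d}{d\theta}\Ex_Jg(J)=\sum_ic_i/\sqrt{\theta(1-\theta)}$. Thus
\[
 g([q])\le24br\int_0^1\frac{d\theta}{\sqrt{\theta(1-\theta)}}=24\pi br<76br.
\]
So some tree with fewer than $76br$ edges meets every $D_i$. Adding $q$ paths of length less than $6r$ gives~(i).
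\end{proof}

\subsection{Removing large balls}

Call a set $U$ \emph{$\sigma$-thin} if $\nu(B_U(v,12\sigma))\le\nu/h$ for all $v\in U$.

\begin{lemma}\label{lm:thin}
For every $U\subseteq V$ and every integer $\sigma\ge1$ there are $A,X\subseteq U$ with $w_\sigma(A)\le265h^2$ and $|X|\le2\nu/\sigma$ such that $U\ominus(A\cup X)$ is $\sigma$-thin.
\end{lemma}

\begin{proof}
Put $L=18\sigma$. For $W\subseteq U$, a vertex $v\in W$ is \emph{rich in $W$} if $\nu(B_W(v,L))>\nu/h$. Define
\[
 K(W)=\hv\bigl(\{v: v\text{ is rich in }W\}\bigr),\qquad\hat K(W)=B_W(K(W),L).
\]
Both sets are increasing in $W$.

\begin{claim}\label{clm:stable}
Let $W\subseteq W'\subseteq U$ and $K(W)\neq\varnothing$. If no vertex of $W'\setminus W$ has a neighbor in $\hat K(W)$, then $\hat K(W')=\hat K(W)$.
\end{claim}

Indeed, every walk in $G[W']$ that starts in $K(W)$ and has at most $L+1$ edges stays in $W$. So a vertex of $W'\cap N[K(W)]$ is rich in $W'$ exactly when it is rich in $W$. Hence $K(W')=K(W)$, and the claim follows.

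We now use a form of the routers and connectors of~\cite{FKLL26}. A \emph{frame} consists of pairwise anticomplete connected subsets of $U$, called \emph{routers}, and an independent set of further vertices of $U$, called \emph{connectors}, such that:
\begin{enumerate}[label=(F\arabic*),nosep]
\item each connector is adjacent to one or two routers, and is called \emph{open} if it is adjacent to one;
\item every two routers have exactly one connector adjacent to both;
\item each router has at most $131h\sigma$ vertices and is adjacent to at most $h-1$ connectors.
\end{enumerate}
The empty frame is allowed. A frame has fewer than $h$ routers, since $G$ has no induced minor $\dot K_h$. Let $A$ be the set of all vertices of a frame, and let $W=U\setminus N[A]$. Applying~\eqref{eq:walks} to each router together with its connectors gives $w_\sigma(A)\le h(1+264h)\le265h^2$.

Choose a frame with $|\hat K(W)|$ minimum and, subject to this, with $|A|$ minimum. We show that $K(W)=\varnothing$. Suppose not. A \emph{port} of a router or connector is a vertex of $U$ that has a neighbor in $\hat K(W)$ and lies in the closed neighborhood of this member of the frame and of no other member. Ports lie outside $A$, because $W$ is anticomplete to $A$. By Claim~\ref{clm:stable}, deleting a member with no port does not change $\hat K(W)$.

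\emph{Every open connector has a port.} Otherwise, deleting it gives a better frame.

\emph{Every router has an open connector.} Suppose that a router $R$ has none. Then $R$ is adjacent to at most $h-2$ connectors. If $R$ has a port, add it as an open connector. This gives a frame in which $\hat K(W)$ is smaller. If $R$ has no port, delete $R$. Its connectors become open connectors of other routers, so we get a frame with the same $\hat K(W)$ and smaller $A$. Both are contradictions.

\emph{A new router can be added.} For each router choose an open connector, a port $u_i$ of that connector, and a neighbor $a_i\in\hat K(W)$ of $u_i$. Let $P$ be a maximal subset of $K(W)$ with pairwise distances at least $2L+2$ in $G[W]$. The balls $B_W(v,L)$ with $v\in P$ are pairwise anticomplete, and their centers are rich, so $|P|<h$. Each vertex of the connected set $K(W)$ is within distance $2L+1$ of $P$. So joining the points of $P$ at distance at most $4L+3$ gives a connected graph, and $P$ lies in a connected subset of $W$ with at most $h(4L+3)$ vertices. Join each $a_i$ to this set by a path in $G[W]$ of length at most $3L+1$, and add the ports $u_i$. The resulting connected set has at most $h(7L+5)\le131h\sigma$ vertices. It is anticomplete to all routers, and it is adjacent to exactly the chosen connectors. Adding it as a router gives a frame. As it meets $K(W)$, the set $\hat K(W)$ becomes smaller, a contradiction.

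So $K(W)=\varnothing$. Let $C=U\ominus A$. If $C=\varnothing$, take $X=\varnothing$. Otherwise let $S$ be the set of $v\in C$ with $\nu(B_C(v,12\sigma))>\nu/h$. Every vertex of $B_C(S,6\sigma)$ is rich in $W$, so $B_C(S,6\sigma)$ has no heavy subset. Corollary~\ref{cor:cut} with $t=\sigma$ gives $X$ with $|X|\le2\nu/\sigma$ such that $C\ominus X$ avoids $S$. Then $C\ominus X$ is $\sigma$-thin.
\end{proof}

\subsection{Splitting walks into units}

\begin{lemma}\label{lm:split}
Let $Z\subseteq U\subseteq V$ and $w_\sigma(Z)\le q$, where $q\ge2$. There are a set $X\subseteq U$ with $|X|=O(q\log q)$ and at most $q$ nonempty sets $Z_i\subseteq Z$ such that:
\begin{enumerate}[label=(\alph*),nosep]
\item $Z\subseteq X\cup\bigcup_iZ_i$;
\item the sets $U\cap N[Z_i]$ are pairwise anticomplete;
\item $Z_i\subseteq B_U(z_i,6\sigma)$ for some $z_i\in U$;
\item $Z_i$ lies in a connected set $Z_i^+\subseteq(Z_i\cup X)\cap N[Z_i]$ with $|Z_i^+|\le3|Z_i|$.
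\end{enumerate}
\end{lemma}

\begin{proof}
We use the method of~\cite{MPX13}. Write $Z$ as a union of at most $q$ $\sigma$-walks, with first vertices $z_1,z_2,\dots$. Let $\Gamma$ be the graph on $Z$ that joins two vertices when their distance in $G[U]$ is at most $3$. Let $\delta_1,\delta_2,\dots$ be independent exponential variables of rate $\beta=\ln(4q)/\sigma$. Put $s_i(v)=\delta_i-\dist_\Gamma(z_i,v)$, which may be $-\infty$, and
\[
 Z_i=\{v\in Z: s_i(v)>s_j(v)+1\text{ for all }j\ne i\}.
\]
A vertex in no $Z_i$ is \emph{unassigned}. For every real $x$ we have $\Pr[\delta_i>x+1]\ge e^{-\beta}\Pr[\delta_i>x]$. Conditioning on the other variables shows that $\Pr[v\in Z_i]$ is at least $e^{-\beta}$ times the probability that $s_i(v)$ is the largest of the values $s_j(v)$. Summing over $i$, we see that $v$ is unassigned with probability at most $1-e^{-\beta}\le\beta$.

By Markov's inequality, with probability at least $1/2$, unassigned vertices occupy at most $2q\ln(4q)$ positions on the walks. With probability at least $3/4$, all $\delta_i\le\sigma$. Fix an outcome with both properties, and discard the empty sets $Z_i$.

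Along an edge of $\Gamma$, a finite difference $s_i-s_j$ changes by at most $2$. So different sets $Z_i$ are anticomplete in $\Gamma$, which gives~(b). Each $v\in Z$ has some $s_j(v)\ge-\sigma$. So $v\in Z_i$ implies $\dist_\Gamma(z_i,v)\le2\sigma$, which gives~(c).

A step from $v\in Z_i$ along a shortest path of $\Gamma$ toward $z_i$ raises $s_i$ by $1$ and every $s_j$ by at most $1$. So it stays in $Z_i$, and $\Gamma[Z_i]$ is connected. If $G[Z_i]$ has $c_i$ components, we can thus connect them by $c_i-1$ paths of length at most $3$ in $G[U]$. Let $Z_i^+$ be the union of $Z_i$ and these paths. Let $X$ consist of the unassigned vertices and the sets $Z_i^+\setminus Z_i$. Then (a) and (d) hold.

Finally, deleting the unassigned positions leaves at most $q+2q\ln(4q)$ subwalks, each inside a single $Z_i$. This bounds $\sum_ic_i$, so $|X|=O(q\log q)$.
\end{proof}

\subsection{Compression step}

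Put $p=120h$ and $m=p^2$.

\begin{lemma}\label{lm:compress}
Let $\sigma=2^{23}r$ for an integer $r\ge1$. Let $U$ be heavy and $\sigma$-thin, and let $Z\subseteq U$ satisfy $w_\sigma(Z)\le2m$. There are $Z',X\subseteq U$ with $|X|=O(\nu/\sigma+h^2\log h)$ such that one of the following holds:
\begin{enumerate}[label=(\Alph*),nosep]
\item $w_\sigma(Z')\le m/2$ and $U\ominus(Z'\cup X)\subseteq U\ominus Z$;
\item $w_\sigma(Z')\le3m$ and $U\ominus(Z'\cup X)=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lm:split} with $q=2m$ to get $X$ and the sets $Z_i$, which we call \emph{units}. The \emph{load} of $Z_i$ is $1+6|Z_i|/\sigma$. By~\eqref{eq:walks} it is at least $w_\sigma(Z_i^+)$. The total load is at most $2m+6|Z|/\sigma\le14m$.

Fewer than $14p$ units have load greater than $p$. For each of them, $B_U(Z_i,6\sigma)\subseteq B_U(z_i,12\sigma)$, and this ball has induced matching number at most $\nu/h\le\nu/2$. So Corollary~\ref{cor:cut} gives a set $Y_i$ with $|Y_i|\le2\nu/(h\sigma)$ such that $U\ominus Y_i$ avoids $N[Z_i]$. Add these sets to $X$, which costs $O(\nu/\sigma)$, and declare these units \emph{dead}. All other units are \emph{alive}.

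\paragraph{The state.} We maintain $X$, the set of alive units, and a set $T$ that is initially empty. The sets $X$ and $T$ only grow. The \emph{current region} is
\[
 C=U\ominus\Bigl(X\cup T\cup\bigcup_{Z_i\text{ alive}}Z_i\Bigr).
\]
Initially $C\subseteq U\ominus Z$, and every step will replace $C$ by a subset. If $C$ is ever empty, we stop at once.

A \emph{port} of an alive unit $Z_i$ is a vertex of $(U\cap N[Z_i])\setminus N[X\cup T]$ that has a neighbor in $C$. A port is not in $Z_i^+$, since $Z_i^+\subseteq Z_i\cup X$ is anticomplete to $C$.

\paragraph{Attempts.} An \emph{attempt} takes disjoint groups $J_1,\dots,J_q$ of alive units and an integer $b\ge q$. Let $A_j$ be the set of vertices of $C$ adjacent to a port of a unit in $J_j$, and apply Lemma~\ref{lm:connect} with $b$ and $r$.
\begin{itemize}
\item In outcome (i), the attempt \emph{succeeds} and returns the connected set, which we call $T_0$.
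\item In outcome (ii), add $Y$ to $X$.
\item In outcome (iii), with index $j$, add $Y$ to $X$. If $C\ominus Y\neq\varnothing$, declare all units of $J_j$ dead.
\end{itemize}
In both failing cases the new region is $C\ominus Y$. Only outcome~(iii) needs checking. If the deaths enlarged the region, then some vertex of $U$ adjacent to $C\ominus Y$ would lie outside $N[X\cup T]$ and in $N[Z_i]$ for a unit of $J_j$. This vertex would be a port, so $C\ominus Y$ would meet $A_j$. That contradicts~(iii).

\paragraph{Phase 1: rows.} An alive unit is \emph{free} until it is put in a row. While the free units have total load at least $m/8$, make an attempt with $b=2m$ in which each free unit is a group by itself.

If it succeeds, choose for each free unit a port and a neighbor of that port in $T_0$. Take a walk through all of $T_0$ with at most $2|T_0|\le400mr$ edges, and order the free units by the first visit to their chosen neighbors. Cut this order greedily into blocks of load in $[p,2p)$, leaving a remainder of load less than $p$. There are at least $(m/8-p)/(2p)\ge p/32$ blocks. So the chosen neighbors of some block lie on a subwalk with at most $12800pr$ edges. This block becomes a \emph{row}, and the vertex set of the subwalk is its \emph{trunk}. Add the trunk and the chosen ports of the row to $T$. Together they form a connected set with at most $13000pr$ vertices.

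Each row has load at least $p$, so at most $14p$ rows are created.

\paragraph{Phase 2: columns.} While at least $h$ rows are alive, make an attempt with $b=14p$ whose groups are the alive rows. Thus the units of a row die together.

If the attempt succeeds, $T_0$ becomes the \emph{trunk} of a new \emph{column}. For each alive row, choose a port of one of its units that is adjacent to $T_0$. Add $T_0$ and these ports to $T$. They form a connected set with at most $1414pr$ vertices.

\begin{claim}\label{clm:columns}
Fewer than $h$ columns are created.
\end{claim}

Suppose that $h$ columns are created. Take $h$ rows that are alive when the $h$th column is created. The branch set of a row consists of its trunk, its Phase~1 ports, and the sets $Z_i^+$ of its units. The branch set of a column is its trunk. All these sets are connected. For each of the $h^2$ row--column pairs, take the port chosen for that pair. It is adjacent to both branch sets.

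We check that there are no other adjacencies. A trunk is a subset of the current region when it is chosen. So it is anticomplete to all earlier trunks and ports, and to $Z_i^+$ for all units of our rows. A port lies outside $N[T]$ when it is chosen, so it too is anticomplete to all earlier trunks and ports. Hence a trunk is adjacent only to ports chosen at the same time. Ports chosen at the same time belong to different units. By Lemma~\ref{lm:split}(b), the set $Z_i^+$ and the ports of $Z_i$ are anticomplete to $Z_j^+$ and to the ports of $Z_j$ whenever $j\ne i$. So we have an induced minor model of $\dot K_{h,h}$. This contradiction proves the claim.

\paragraph{Counting.} Every attempt creates a row or column, kills a unit, or decreases $\nu(C)$. So the process ends. As $\nu(C)$ never increases, all outcomes~(ii) together add at most $\nu/r$ vertices to $X$. Outcomes~(iii) add at most $2m\cdot\nu/(2mr)$ vertices in Phase~1, and at most $14p\cdot\nu/(14pr)$ in Phase~2. Hence $|X|=O(\nu/\sigma+h^2\log h)$.

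The set $T$ is a union of at most $15p$ connected sets, each with at most $13000pr$ vertices. By~\eqref{eq:walks} and $p\ge240$,
\[
 w_\sigma(T)\le15p\bigl(1+26000p/2^{23}\bigr)\le m/16+m/16=m/8 .
\]
If we stopped because $C=\varnothing$, then (B) holds with $Z'=Z\cup T$. Otherwise, let $Z'$ be the union of $T$ and the sets $Z_i^+$ of the alive units. Then $U\ominus(Z'\cup X)=C\subseteq U\ominus Z$. The free units have load less than $m/8$, and the alive rows have load less than $2hp=m/60$. So $w_\sigma(Z')\le m/2$, and (A) holds.
\end{proof}

\subsection{Bounding the size of the separator}

\begin{proof}[Proof of Theorem~\ref{thm:nu}]
For $W\subseteq V$, let $\kappa(W)$ be the least size of a set $X$ with $V\ominus X\subseteq W$. We must bound $\kappa(\varnothing)$. The function $\kappa$ is decreasing in $W$. Taking unions of the sets $X$ shows that
\begin{equation}\label{eq:kappa}
 \kappa(W\ominus S)\le\kappa(W)+|S|,\qquad
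 \kappa\bigl(W\ominus(S\cup S')\bigr)\le\kappa(W\ominus S)+\kappa(W\ominus S').
\end{equation}

Put $\sigma_j=2^{23+j}\lceil\sqrt\nu/h\rceil$ for $j\ge0$, and let $U_0=\hv(V)$. Given $U_j$, let $A_j$ and $X_j$ be the sets from Lemma~\ref{lm:thin} applied to $U_j$ and $\sigma_j$. Put $U_{j+1}=U_j\ominus(A_j\cup X_j)$, which is $\sigma_j$-thin. Define
\[
 k_j=\max\bigl\{\kappa(U_j\ominus Z): Z\subseteq U_j,\ w_{\sigma_j}(Z)\le m\bigr\}.
\]
Since $\kappa(U_0)=0$, we have $k_0\le m\sigma_0=O(h\sqrt\nu)$.

\begin{claim}\label{clm:step}
For each $j$ there is $\Delta_j=O(\nu/\sigma_j+h^2\log h)$ such that $k_{j+1}\le k_j+\Delta_j$ or $\kappa(\varnothing)\le4k_j+\Delta_j$.
\end{claim}

We have $w_{\sigma_j}(A_j)\le265h^2\le m/2$. If $U_{j+1}=\varnothing$, then $\kappa(\varnothing)\le k_j+|X_j|$ by~\eqref{eq:kappa}. Otherwise let $Z$ attain $k_{j+1}$. Then $w_{\sigma_j}(Z)\le2m$, so Lemma~\ref{lm:compress} applies to $U_{j+1}$, $\sigma_j$, and $Z$. It gives sets $Z'$ and $X$. Put $\Delta_j=|X_j|+|X|$, and note that
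\[
 U_{j+1}\ominus(Z'\cup X)=\bigl(U_j\ominus(A_j\cup Z')\bigr)\ominus(X_j\cup X).
\]
In case~(A), this set lies in $U_{j+1}\ominus Z$, and $w_{\sigma_j}(A_j\cup Z')\le m$. So $k_{j+1}\le k_j+\Delta_j$. In case~(B), this set is empty, and $A_j\cup Z'$ is a union of four sets that each have $w_{\sigma_j}\le m$. So $\kappa(\varnothing)\le4k_j+\Delta_j$ by~\eqref{eq:kappa}. This proves the claim.

Let $t$ be the least index with $m\sigma_t\ge3\nu+1$. Then $t\le\log(2\nu/h^2)$. We show that $\kappa(\varnothing)\le k_t$, using the Gy\'arf\'as path argument~\cite{Gya87}. This is clear if $U_t=\varnothing$. Otherwise put $C_0=U_t$ and pick $v_1\in C_0$. Given $v_1,\dots,v_i$, put $C_i=C_{i-1}\ominus\{v_i\}$. We maintain that $N[v_i]$ meets $C_{i-1}$. If $C_i\neq\varnothing$, then, as $C_{i-1}$ is connected, some $v_{i+1}\in C_{i-1}\cap N[v_i]$ has a neighbor in $C_i$. This vertex differs from $v_i$ and lies outside $N[\{v_1,\dots,v_{i-1}\}]$. So the process ends with an induced path $P\subseteq U_t$ such that $U_t\ominus P=\varnothing$. An induced path has at most $3\nu+1$ vertices, so $w_{\sigma_t}(P)\le m$ and $\kappa(\varnothing)\le k_t$.

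Apply Claim~\ref{clm:step} for $j=0,\dots,t-1$, stopping if its second alternative occurs. In either case,
\[
 \kappa(\varnothing)\le4\Bigl(k_0+\sum_{j<t}\Delta_j\Bigr)=O\bigl(h\sqrt\nu+\nu/\sigma_0+t\,h^2\log h\bigr).
\]
Since $\nu/\sigma_0\le h\sqrt\nu$, this is the required bound.
\end{proof}

Applying Theorem~\ref{thm:nu} recursively gives a rooted tree of induced subgraphs, which we call the \emph{hierarchy} of $G$. Its root is $G$. If a node $F$ is a single vertex, put $X_F=V(F)$. Otherwise let $X_F$ be given by Theorem~\ref{thm:nu} applied to $F$. The children of $F$ are the components of $F-N_F[X_F]$.

\begin{corollary}\label{cor:hierarchy}
For any value of $\nu$, the sets $X_F$ along a root-to-leaf path of the hierarchy have total size $O(h\sqrt\nu+h^2\log^2h)$.
\end{corollary}

\begin{proof}
The induced matching number at least halves at each step. So the terms $h\sqrt{\nu(F)}$ sum to $O(h\sqrt\nu)$, and they also cover the nodes with $1\le\nu(F)\le h^2$. If $y=\nu/h^2>1$, at most $\log(2y)$ nodes have $\nu(F)>h^2$. Their additive terms sum to $O(h^2\log h\cdot\log^2(2y))$. Finally,
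\[
 \log h\cdot\log^2(2y)\le\log^2h+\log^4(2y)=O(\log^2h+\sqrt y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the total weight is positive. The nodes of the hierarchy with more than half of the weight form a path starting at the root. Let $X$ be the union of their sets $X_F$. A component of $G-N[X]$ that lies in a node of this path also lies in a child of that node. If the component had more than half of the weight, this child would be on the path as well, and the path would never end. Corollary~\ref{cor:hierarchy} bounds $|X|$.
\end{proof}

\subsection{Lower bounds}

The first example is of the kind used for graphs of bounded genus in~\cite{GHT84}. As $\nu\le n$, it shows that the term $h\sqrt\nu$ in Theorem~\ref{thm:main} cannot be improved.

\begin{proposition}\label{prop:tight}
For all sufficiently large $h$ and all $n\ge h^2$, there is a $K_h$-minor-free graph with at most $n$ vertices in which every balanced star-based separator has size $\Omega(h\sqrt n)$.
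\end{proposition}

\begin{proof}
Let $F$ be a cubic expander with $N=\Theta(h^2)$ vertices, where $3N/2<(h-3)(h-4)/12$. For some absolute $\varepsilon>0$, deleting at most $\varepsilon N$ vertices of $F$ leaves a component with at least $0.9N$ vertices. Put $t=\lfloor\sqrt{n/N}\rfloor$. Replace each vertex of $F$ by a $t\times t$ grid. Replace each edge by a perfect matching between two sides of the corresponding grids, using each side at most once. Order each matching so that it can be drawn on one handle. The resulting graph has maximum degree at most $4$ and genus at most $3N/2$. By Euler's formula $K_h$ has genus at least $(h-3)(h-4)/12$, so it is not a minor.

Delete at most $\varepsilon Nt/20$ stars. All but at most $\varepsilon N$ grids lose fewer than $t/4$ vertices. In each such grid, the intact rows and columns form a connected set with at least $15t^2/16$ vertices, containing more than $3/4$ of each side. The sets in adjacent grids are therefore joined by an edge. So some component contains more than $2/3$ of all vertices.
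\end{proof}

\begin{proposition}\label{prop:dom}
For each $t\ge2$ there is a $\dot K_6$-induced-minor-free graph with a dominating set of size $t$ and no balanced star-based separator of size at most $t/100$.
\end{proposition}

\begin{proof}
Replace each vertex $v$ of the $t\times t$ grid by a clique $\{(v,c):c\in[t]\}$, and join the cliques of adjacent vertices completely. This is a string graph, so it has no induced minor $\dot K_5$~\cite{Sin66}. Add a clique $\{a_1,\dots,a_t\}$, and join $a_c$ to all vertices $(v,c)$. This clique is dominating. In an induced minor model of $\dot K_6$, it would meet at most two branch sets, and these would be adjacent. The other branch sets would then include a model of $\dot K_5$, which is impossible.

The vertices $(v,c)$ in a star have a single value of $c$ or at most five values of $v$. So $t/100$ stars are avoided by all vertices $(v,c)$ outside $t/100$ values of $c$ and $t/20$ values of $v$. The intact rows and columns then give a connected set with at least $0.98t^3>\frac23(t^3+t)$ vertices.
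\end{proof}

\section{Some Applications}\label{sec:applications}

The following reductions are those of~\cite[Section~4]{FKLL26}, run on our hierarchy. For fixed $H$, they turn the bounds $O(\sqrt{n\log n})$ obtained there into $O(\sqrt{\nu(G)}+1)$, although without a claim on the running time. Throughout, $G$ is connected and $H$-induced-minor-free, and $k=h\sqrt{\nu(G)}+h^2\log^2h$.

\subsection{Lazy cop number}

The \emph{lazy cop number} is the least number of cops that can catch a robber when only one cop may move per turn. The use of separators for this game goes back to~\cite{BBKP16}.

\begin{theorem}
The lazy cop number of $G$ is $O(k)$.
\end{theorem}

\begin{proof}
Suppose that the robber is confined to a node $F$ of the hierarchy. Move unused cops one by one to the vertices of $X_F$, and leave them there. From then on the robber is caught if it ends a turn in $N[X_F]$, so it is confined to a child of $F$. Starting from the root, this strategy wins and uses $O(k)$ cops by Corollary~\ref{cor:hierarchy}.
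\end{proof}

\subsection{Tree covers and embeddings with additive stretch $2$}

\begin{theorem}
There are $O(k)$ spanning trees of $G$ such that any two vertices $u,v$ are at distance at most $\dist_G(u,v)+2$ in one of them. There is also an edge-weighted graph $G'$ on $V(G)$ of treewidth $O(k)$ with $\dist_G\le\dist_{G'}\le\dist_G+2$.
\end{theorem}

\begin{proof}
Given $u$ and $v$, let $F$ be the deepest node that contains a fixed shortest $u$--$v$ path. This path meets $N_F[X_F]$, so some $x\in X_F$ satisfies
\begin{equation}\label{eq:stretch}
 \dist_F(u,x)+\dist_F(x,v)\le\dist_G(u,v)+2.
\end{equation}

Number the vertices of each $X_F$ consecutively, continuing from the numbers used by the ancestors of $F$. Only $O(k)$ numbers occur, and vertices with equal numbers belong to disjoint nodes. For each $x\in X_F$, take a breadth-first search tree of $F$ rooted at $x$. The trees with a given number are disjoint, so they extend to one spanning tree of $G$. By~\eqref{eq:stretch}, these spanning trees have the required property.

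To obtain $G'$, join each $x\in X_F$ to every other vertex $v$ of $F$ by an edge of weight $\dist_G(x,v)$. The distance bounds follow from the triangle inequality and~\eqref{eq:stretch}. Give each node $F$ the bag consisting of $X_F$ and the sets of its ancestors. For each $v\in N_F[X_F]\setminus X_F$, attach to it a leaf bag that also contains $v$. This is a tree decomposition of $G'$ of width $O(k)$.
\end{proof}

Some $n$-vertex planar graphs require treewidth $\Omega(\sqrt n)$ for constant additive stretch~\cite{FL22}, as noted in~\cite{FKLL26}. So for each fixed nonplanar $H$, the treewidth bound is optimal up to a constant factor.

\end{document}
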